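\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Quotients of polyhedral spaces]
{The quotients of polyhedral Banach spaces with unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The quotients of isomorphically polyhedral Banach spaces with unconditional bases are characterized by an averaging condition, which we call dilution. In particular, a space with an unconditional basis is such a quotient if and only if its basis is diluting. Every such quotient is also a quotient of a space with a symmetric basis which embeds into \(C(K)\) for a countable compact metric space \(K\). Tsirelson's space is not such a quotient.
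\end{abstract}
\maketitle

\section{Introduction}
A Banach space is \emph{polyhedral} when all finite-dimensional sections of its unit ball are polytopes, and \emph{isomorphically polyhedral} when this holds for some equivalent norm. The basic examples of the latter are the subspaces of \(C(K)\), where \(K\) is a countable compact metric space. By the work of V. Fonf \cite{f}, a separable, infinite-dimensional, isomorphically polyhedral space is \(c_0\)-saturated.

The quotients of these spaces may look very different. For each \(1<p<\infty\), I. Gasparis \cite{g1} found an isomorphically polyhedral space \(E_p\) with an unconditional basis which has \(\ell_p\) as a quotient and embeds into no \(C(K)\) with \(K\) countable. In \cite{g2} he obtained as a quotient every space with a shrinking unconditional basis satisfying an upper \(p\)-estimate for some \(p>1\). To our knowledge, this is the most general published result of its kind.

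We determine the exact range of Gasparis's theorem. Below, FDD stands for finite-dimensional decomposition, and a \emph{compact family} is a hereditary, pointwise compact family of finite sets.

\begin{Def}\label{D1}
An unconditional FDD (or basis) of a Banach space \(Z\) is diluting if for every \(\epsilon>0\) there are a compact family \(\F\) and \(\eta>0\) such that \(\|\sum_j a_jz_j\|\le\epsilon\) for every convex combination of finitely supported vectors \(z_j\in B_Z\) which satisfies
\[\sum\{a_j:\ A\cap\supp z_j\ne\emptyset\}\le\eta,\quad\forall\,A\in\F.\]
\end{Def}

If \(\G\) is a compact family containing the singletons, the \emph{combinatorial space} \(X_\G\) is the completion of \(c_{00}\) under the norm \(\|y\|_\G=\sup_{G\in\G}\sum_{t\in G}|y(t)|\).

\begin{Thm}\label{main}
The following are equivalent for a Banach space \(X\).
\begin{enumerate}
\item \(X\) is a quotient of an isomorphically polyhedral space with an unconditional basis.
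\item \(X\) is a quotient of a subspace of an isomorphically polyhedral space with an unconditional FDD.
\item \(X\) embeds into a space with a diluting unconditional FDD.
\item \(X\) is a quotient of \(X_\G\) for some compact family \(\G\).
\item \(X\) is a quotient of a space with a symmetric basis which embeds into \(C(K)\) for some countable compact metric space \(K\).
\end{enumerate}
If \(X\) has an unconditional basis or FDD, these conditions hold if and only if that basis or FDD is diluting.
\end{Thm}

Thus the polyhedral space can always be placed inside a \(C(K)\) space with \(K\) countable. If the non-embedding property of \cite{g1} is wanted instead, it suffices to add \(E_2\) as a direct summand. Upper \(p\)-estimates fall under the simplest case of Definition \ref{D1}, in which \(\F\) consists of the sets with at most one element. In that case we can also control \(K\).

\begin{Cor}\label{upper}
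Let \(Z\) have an unconditional FDD satisfying an upper \(p\)-estimate for some \(p>1\). Then every subspace of \(Z\) is a quotient of a combinatorial space \(X_\G\), with \(\G\) compact, which embeds into \(C(\omega^\omega)\).
\end{Cor}

This applies to all the spaces \(Z\) treated in \cite{g2}, and also to \((\sum\ell_1^n)_{\ell_2}\). Taking \(Z=\ell_p\), we see that \(X_\G^*\) need not be \(\ell_1\)-saturated when \(\G\) is compact, which answers a question in \cite[Section 6]{zoo}. Larger families \(\F\) give further examples, such as Baernstein's spaces (Remark \ref{baern}).

One might expect every reflexive space with an unconditional basis to satisfy the conditions of Theorem \ref{main}. This is false. Let \(T\) be Tsirelson's space in the form given by T. Figiel and W. B. Johnson \cite{fj}.

\begin{Thm}\label{tsi}
Neither \(T\) nor any of its infinite-dimensional subspaces is a quotient of a subspace of an isomorphically polyhedral space with an unconditional FDD.
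\end{Thm}

In contrast, \(T^*\) is covered by \cite{g2}. The situation is also different for \(c_0\)-saturated spaces. After the examples in \cite{ckt} and \cite{l}, which have \(\ell_2\) as a quotient, S. Argyros and T. Raikoftsalis \cite{ar} realized all separable reflexive spaces as quotients of \(c_0\)-saturated ones.

The paper is arranged as follows. In Section \ref{S1} we construct the family \(\G\). It consists of antichains of a tree, as in the stopping time space (see \cite{zoo}). In Section \ref{S2} we produce the quotient map. We borrow from \cite{g1,g2} the idea of lifting vectors to indicator functions whose supports record their coordinates. Section \ref{S3} contains the main step towards the converse: every unconditional FDD of a polyhedral space is diluting. Theorem \ref{main} is proved in Section \ref{S4}, and Theorem \ref{tsi} in Section \ref{S5}.

\section{Preliminaries}
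We follow the terminology of \cite{lt}. Spaces are real and subspaces are closed. Quotients and embeddings are understood up to isomorphism. We use the following theorem of Fonf (\cite{f,f2}, see also \cite[Section 6]{flp}). A separable space \(Y\) is isomorphically polyhedral if and only if there are an equivalent norm \(|\cdot|\) and a sequence \((b_j)\) in \(Y^*\) such that
\begin{equation}\label{boundary}
|y|=\max_j|b_j(y)|,\quad\forall\,y\in Y,
\end{equation}
the maximum being attained. In that case \(Y^*\) is separable. We also use James's theorem that an unconditional FDD of a space not containing \(\ell_1\) is shrinking.

A hereditary family of finite subsets of a countable set is compact exactly when no infinite set has all its finite subsets in the family. The following operations therefore preserve compactness.
\begin{itemize}
\item Taking the union of finitely many families, or the family of all unions of \(r\) members of a given one.
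\item Passing from a sequence \((\F_n)\) to \(\bigcup_n\{A\in\F_n: A\subset[n,\infty)\}\).
\item Passing from \(\F\) to the family \(\Phi(\F)\) of all subsets of the sets \(\bigcup_{i\in A}\Phi(i)\), \(A\in\F\). Here each \(\Phi(i)\) is finite and each point lies in \(\Phi(i)\) for only finitely many \(i\).
\end{itemize}
If \(\G\) is compact, then \(X_\G\) embeds isometrically into \(C(K_\G)\), where \(K_\G\) is the countable compact set of \(\{-1,0,1\}\)-valued functions with support in \(\G\). Hence \(X_\G\) is isomorphically polyhedral.

Definition \ref{D1} is invariant under renorming, so unconditional FDDs will be assumed \(1\)-unconditional. Supports are taken with respect to the FDD. We write \(P_S\) for the projection associated with \(S\subset\N\), \(P_n=P_{[1,n]}\), \(P_0=0\), and \(f|S=f\circ P_S\) for a functional \(f\). An upper \(p\)-estimate is an inequality \(\|\sum z_j\|\le C(\sum\|z_j\|^p)^{1/p}\) for all disjointly supported vectors.

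All probability spaces are non-atomic. A \emph{random vector} takes finitely many values, each of them finitely supported. We set
\[h_\F(z)=\sup_{A\in\F}\PP(A\cap\supp z\ne\emptyset).\]
Dilution then means that for each \(\epsilon>0\) there are \(\F\) and \(\eta\) such that \(\|\E z\|\le\epsilon\) whenever \(\|z\|\le1\) everywhere and \(h_\F(z)\le\eta\).

\begin{Lem}\label{shr}
A diluting unconditional FDD is shrinking.
\end{Lem}
\begin{proof}
Otherwise there are successive blocks \(z_j\in B_Z\), \(f\in B_{Z^*}\) and \(\epsilon>0\) with \(f(z_j)>\epsilon\) for all \(j\). Choose \(\F\) and \(\eta\) for this \(\epsilon\). The indicators of the sets \(\{A\in\F:A\cap\supp z_j\ne\emptyset\}\) are continuous and tend to zero pointwise, hence weakly in \(C(\F)\). So some convex combination of them has norm at most \(\eta\). The same combination of the \(z_j\) has norm greater than \(\epsilon\), a contradiction.
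\end{proof}

The next lemma is a version of the blocking technique of W. B. Johnson and M. Zippin \cite{jz}. The use of convex combinations in (a) goes back to E. Odell \cite[Lemma 1.7]{o}.

\begin{Lem}\label{block}
Let \(Z\) have a shrinking \(1\)-unconditional FDD, let \(V\) be a subspace of \(Z\), and let \(\gamma>0\). There are integers \(0=m_{-1}=m_0<m_1<\dots\) such that the intervals \(L_k=(m_{k-2},m_k]\), \(k\ge1\), have the following properties.
\begin{enumerate}
\item[(a)] Each \(v\in B_V\) can be written as \(v=\sum_kv_k\), where \(\supp v_k\subset L_k\), \(\dist(v_k,V)<\gamma2^{-k}\), and \(\|\sum_ka_kv_k\|\le1\) whenever \(|a_k|\le1\) for all \(k\).
\item[(b)] For each \(f\in B_{V^\perp}\) there is a partition of \(\N\) into (possibly empty) intervals \(I_k\subset L_k\) with \(\dist(f|I_k,V^\perp)<\gamma2^{-k}\).
\end{enumerate}
\end{Lem}
\begin{proof}
Fix \(m\ge0\) and \(\delta>0\). We claim that the following hold for all large \(m'\).
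\begin{itemize}
\item For each \(v\in B_V\) there is \(C\in\mathrm{conv}\{P_j:m\le j\le m'\}\) with \(\dist(Cv,V)<\delta\).
\item For each \(f\in B_{V^\perp}\) there is \(j\in[m,m']\) with \(\dist(P_j^*f,V^\perp)<\delta\).
\end{itemize}
Both assertions persist when \(m'\) increases.

Suppose that the first fails for \(m'=n\) and \(v=v^n\), for every \(n\). Along a subsequence, \(v^n\) converges weak\(^*\) to some \(v^{**}\in V^{\perp\perp}\). Put \(u_j=\lim_nP_jv^n\). For \(f\in V^\perp\) we have \(f(u_j)=v^{**}(P_j^*f)\to v^{**}(f)=0\). Thus \((u_j)\) is weakly null modulo \(V\), and some convex combination of \((u_j)_{j\ge m}\) is at distance less than \(\delta\) from \(V\). This contradicts the choice of \(v^n\) for large \(n\).

Suppose that the second fails for \(m'=n\) and \(f=f^n\), for every \(n\). Along a subsequence, \(f^n\) converges weak\(^*\) to some \(f\in V^\perp\). Choose \(j\ge m\) with \(\|P_j^*f-f\|<\delta\). Then \(\|P_j^*f^n-f\|<\delta\) for large \(n\), again a contradiction.

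Now let \(m_k>m_{k-1}\) be given by the claim for \(m=m_{k-1}\) and \(\delta=\gamma2^{-k-2}\). For \(v\in B_V\), take the corresponding operators \(C_k\), put \(C_0=0\), and set \(v_k=(C_k-C_{k-1})v\). The operators \(C_k-C_{k-1}\) are non-negative multipliers, vanish outside \(L_k\), and sum to the identity. This gives (a). For (b), take the corresponding integers \(j_k\), put \(j_0=0\), and set \(I_k=(j_{k-1},j_k]\).
\end{proof}

\section{The construction of \(X_\G\)}\label{S1}
Let \(Z\) have a diluting \(1\)-unconditional FDD, and let \(X\) be a subspace of \(Z\). We start from a dual form of dilution.

\begin{Lem}\label{pierce}
For each \(\epsilon>0\) there is a compact family \(\F\) with the following property. For all \(f\in B_{Z^*}\) and \(N\in\N\) there is a random member \(A\) of \(\F\), contained in \([1,N]\), such that \(\PP(A\cap S\ne\emptyset)>1/2\) whenever \(S\subset[1,N]\) and \(\|f|S\|>\epsilon\).
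\end{Lem}
\begin{proof}
Take \(\F_0\) and \(\eta\in(0,1)\) from Definition \ref{D1}. Let \(\mathcal S\) be the collection of the sets \(S\) in question, which we may assume non-empty. For \(S\in\mathcal S\), pick \(z_S\in B_Z\) supported in \(S\) with \(f(z_S)>\epsilon\). Every convex combination of the \(z_S\) has norm greater than \(\epsilon\). Hence, for every probability distribution on \(\mathcal S\), some \(A\in\F_0\) contained in \([1,N]\) meets \(S\) with probability greater than \(\eta\).

The minimax theorem for finite games now gives a random member of \(\F_0\), contained in \([1,N]\), which meets each \(S\in\mathcal S\) with probability at least \(\eta\). Take the union of \(r\) independent copies of it, where \((1-\eta)^r<1/2\), and let \(\F\) consist of the unions of \(r\) members of \(\F_0\).
\end{proof}

By Lemma \ref{shr} we may apply Lemma \ref{block} with \(V=X\) and \(\gamma=1/8\). For \(f\in B_{Z^*}\) and finite \(S\subset\N\), put
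\[\nu_f(S)=\Bigl\|f\Big|\bigcup_{k\in S}L_k\Bigr\|.\]
This is an increasing function of \(S\). Use Lemma \ref{pierce} with \(\epsilon=2^{-s}\) and with \(m_N\) in place of \(N\), and replace each \(A\) by \(\{k:L_k\cap A\ne\emptyset\}\). We obtain compact families \(\F_s\), \(s\ge1\), such that for all \(f\in B_{Z^*}\) and \(N\in\N\) some random \(A\in\F_s\) satisfies
\begin{equation}\label{hit}
\PP(A\cap S\ne\emptyset)>1/2\quad\text{whenever }S\subset[1,N]\text{ and }\nu_f(S)>2^{-s}.
\end{equation}
Let \(\F_\infty\) be the compact family formed by the singletons and the sets \(A\in\F_s\) with \(A\subset[s,\infty)\), \(s\ge1\).

For each \(k\), choose a finite \(\gamma2^{-k}\)-net \(D_k\) in the set
\[\{z\in B_Z:\ \supp z\subset L_k,\ \dist(z,X)<\gamma2^{-k}\}.\]
For \(d\in D_k\), choose \(\tilde d\in X\) with \(\|d-\tilde d\|<\gamma2^{-k}\).

\begin{Def}
Let \(\T\) be the set of all \(t=(d_1,\dots,d_n)\in D_1\times\dots\times D_n\), \(n\ge1\), such that \(\|\sum_{k\le n}a_kd_k\|\le2\) whenever \(|a_k|\le1\) for all \(k\). Write \(|t|=n\) and \(t|k=(d_1,\dots,d_k)\), and order \(\T\) by extension. Let \(\G\) be the family of the antichains \(G\subset\T\) with \(\{|t|:t\in G\}\in\F_\infty\).
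\end{Def}

The levels of \(\T\) are finite, so \(\G\) is a compact family on \(\T\). Every subset of a single level belongs to \(\G\).

\begin{Lem}\label{omega}
If each \(\F_s\) consists of sets of bounded cardinality, then \(X_\G\) embeds into \(C(\omega^\omega)\).
\end{Lem}
\begin{proof}
The members of \(\F_\infty\) with a given minimum form an open set and have bounded cardinality. So each non-empty member of \(\F_\infty\) has finite Cantor--Bendixson rank. The map \(K_\G\to\F_\infty\) which sends a function to the set of levels met by its support is continuous and finite-to-one. It therefore sends the \(n\)-th derived set into the \(n\)-th derived set, and \(K_\G^{(\omega)}\subset\{0\}\). By the Mazurkiewicz--Sierpi\'nski theorem \cite{ms}, \(K_\G\) is homeomorphic to an ordinal interval \([1,\alpha]\) with \(\alpha\le\omega^\omega\).
\end{proof}

To obtain a symmetric basis we adapt a method of W. J. Davis \cite{d}.

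\begin{Prop}\label{sym}
Let \(\G\) be any compact family on \(\N\) containing the singletons. Then \(X_\G\) is isomorphic to a complemented subspace of a space \(E\) which has a symmetric basis and embeds into \(C(K)\) for some countable compact metric space \(K\).
\end{Prop}
\begin{proof}
Put \(w_n=2^{n^2}\). For \(v\in c_{00}\), let
\[p_n(v)=\frac1{w_n}\max_{|B|\le w_n^2}\sum_{i\in B}|v(i)|,\qquad\|v\|=\sup_{G\in\G}\sum_{n\in G}p_n(v).\]
The unit vectors form a symmetric basis of the completion \(E\). Let \(K\) be the set of all sums \(\sum_{n\in G}\sigma_n/w_n\), where \(G\in\G\) and \(\sigma_n\in\{-1,0,1\}^\N\) has at most \(w_n^2\) non-zero terms. This set is countable and isometrically norms \(E\). It is pointwise compact because \(\G\) is compact and \(\sum1/w_n<\infty\). Hence \(E\) embeds into \(C(K)\).

Take disjoint sets \(B_k\) with \(|B_k|=w_k^2\) and put \(u_k=\mathbf 1_{B_k}/w_k\). Define \(R\colon E\to X_\G\) by \((Rv)(k)=w_k^{-1}\sum_{i\in B_k}v(i)\). Then \(\|R\|\le1\) and \(Ru_k=e_k\). Also \(p_n(u_k)=2^{-|n^2-k^2|}\), which is at most \(2^{-n-k}\) for \(n\ne k\). Thus \(\|\sum_ka(k)u_k\|\le2\|a\|_\G\), and \(R\) has a bounded right inverse.
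\end{proof}

\section{\(X\) is a quotient of \(X_\G\)}\label{S2}
We keep the notation of the construction in Section \ref{S1}.

\begin{Thm}\label{quot}
The formula \(Qe_{(d_1,\dots,d_n)}=\tilde d_n\) defines a bounded linear surjection \(Q\colon X_\G\to X\). Thus every subspace of a space with a diluting unconditional FDD is a quotient of a combinatorial space given by a compact family.
\end{Thm}

Fix \(f\in B_{Z^*}\) and \(N\in\N\). For \(t=(d_1,\dots,d_n)\in\T\), put \(\mu(t)=|f(d_n)|\). The definition of \(\T\) gives
\begin{equation}\label{branch}
\sum_{k\in S}\mu(t|k)\le2\nu_f(S),\quad\forall\,S\subset[1,|t|].
\end{equation}
Call a set \(R\subset\T\) \emph{\(s\)-light} if \(\nu_f(\{k\le|t|:t|k\in R\})\le2^{-s}\) for every \(t\in\T\). The next proof uses the greedy procedure familiar from online matching.

\begin{Lem}\label{greedy}
Let \(s\ge1\), and let \(R\) be an \((s-1)\)-light set of nodes with lengths in \([s,N]\). There is an \(s\)-light set \(R'\subset R\) of nodes with lengths greater than \(s\) such that
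\[\sum_{t\in R\setminus R'}\mu(t)|y(t)|\le9\cdot2^{-s}\|y\|_\G,\quad\forall\,y\in X_\G.\]
\end{Lem}
\begin{proof}
Let \(A\in\F_s\) be the random set in \eqref{hit}. We assign events \(\Omega_t\) to the nodes \(t\in R\), in order of increasing length. Consider the event
\[\{|t|\in A\}\setminus\bigcup\{\Omega_u:u\in R\text{ is a proper predecessor of }t\}.\]
If its probability is at least \(2^{s-3}\mu(t)\), we \emph{accept} \(t\) and let \(\Omega_t\) be a subevent of probability exactly \(2^{s-3}\mu(t)\). Otherwise we \emph{reject} \(t\) and put \(\Omega_t=\emptyset\).

For each sample point \(\xi\), the set \(\{t:\xi\in\Omega_t\}\) is an antichain whose levels lie in \(A(\xi)\cap[s,\infty)\). It belongs to \(\G\), and so
\begin{equation}\label{acc}
\sum_{t\text{ accepted}}\mu(t)|y(t)|=2^{3-s}\,\E\sum_{t\in R}\mathbf 1_{\Omega_t}|y(t)|\le2^{3-s}\|y\|_\G.
\end{equation}

Now fix \(t\in\T\). Let \(S\) be the set of \(k\) for which \(t|k\) is rejected, and let \(U\) be the union of the events \(\Omega_{t|k}\) for which \(t|k\) is accepted. For \(k\in S\) we have \(\PP(\{k\in A\}\setminus U)<2^{s-3}\mu(t|k)\). Hence, by \eqref{branch},
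\[\PP(A\cap S\ne\emptyset)\le2^{s-3}\sum_{k:\,t|k\in R}\mu(t|k)\le2^{s-3}\cdot2\cdot2^{1-s}=\frac12.\]
By \eqref{hit}, \(\nu_f(S)\le2^{-s}\). So the rejected nodes form an \(s\)-light set.

Let \(R'\) consist of the rejected nodes of length greater than \(s\). The rejected nodes of length \(s\) form a member of \(\G\), and each satisfies \(\mu(t)\le\nu_f(\{s\})\le2^{-s}\). They contribute at most \(2^{-s}\|y\|_\G\) to the sum. Adding this to \eqref{acc} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
Let \(y\) be supported by the first \(N\) levels of \(\T\), with \(\|y\|_\G\le1\), and let \(f\in B_{Z^*}\). The union of these levels is \(0\)-light. After Lemma \ref{greedy} has been applied for \(s=1,\dots,N\), no node is left. Thus \(\sum_t\mu(t)|y(t)|\le9\). Since each level belongs to \(\G\),
\[|f(Qy)|\le9+\sum_n\gamma2^{-n}\sum_{|t|=n}|y(t)|\le10.\]
So \(Q\) is bounded.

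Let \(x\in B_X\) and write \(x=\sum_kv_k\) as in Lemma \ref{block}(a). Choose \(d_k\in D_k\) with \(\|d_k-v_k\|\le\gamma2^{-k}\). Then \(t_k=(d_1,\dots,d_k)\in\T\) for all \(k\). An antichain contains at most one \(t_k\), so \(y_n=\sum_{k\le n}e_{t_k}\) has norm one. Moreover, \(\limsup_n\|Qy_n-x\|\le2\gamma=1/4\). Every point of \(B_X\) is thus within \(1/2\) of \(Q(B_{X_\G})\), and \(Q\) is onto by successive approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{upper}]
Let \(C\) be the constant of the upper \(p\)-estimate and let \(n\in\N\). Let \(z\) be a random vector in \(B_Z\) such that \(\pi_i=\PP(i\in\supp z)\le1/(2n)\) for all \(i\). Take independent copies \(z_1,\dots,z_n\) of \(z\), and let \(z_j'\) be the restriction of \(z_j\) to the complement of \(\bigcup_{l\ne j}\supp z_l\). The vectors \(z_j'\) are disjointly supported, and
\[P_{\{i\}}\E z_j'=(1-\pi_i)^{n-1}P_{\{i\}}\E z,\qquad(1-\pi_i)^{n-1}\ge1/2.\]
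Therefore \(\|\E z\|\le(2/n)\,\E\|\sum_jz_j'\|\le2Cn^{1/p-1}\).

So the FDD is diluting, and the sets with at most one element serve as \(\F\) for every \(\epsilon\). Each integer lies in exactly two of the intervals \(L_k\). Hence each family \(\F_s\) built in Section \ref{S1} consists of sets of bounded cardinality. Apply Theorem \ref{quot} and Lemma \ref{omega}.
\end{proof}

\begin{remark}\label{baern}
Let \(\F\) be a compact family containing the singletons, and let \(1<p<\infty\). Norm \(c_{00}\) by \(\|z\|=\sup(\sum_j\|P_{A_j}z\|_{\ell_1}^p)^{1/p}\), the supremum being taken over successive sets \(A_j\in\F\). The Schreier family gives Baernstein's spaces \cite{b}. For a random vector in the unit ball, H\"older's inequality yields \(\|\E z\|\le h_\F(z)^{1-1/p}\), so the basis is diluting. If \(\F\) contains arbitrarily large sets, the basis satisfies no upper \(r\)-estimate with \(r>1\).
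\end{remark}

\section{Unconditional FDDs of polyhedral spaces are diluting}\label{S3}
This section is devoted to the following result.

\begin{Thm}\label{poly}
Every unconditional FDD of an isomorphically polyhedral space \(Y\) is diluting.
\end{Thm}

Since \(Y^*\) is separable, the FDD is shrinking. Take \(|\cdot|\) and \((b_j)\) as in \eqref{boundary}. Using the usual perturbation of a boundary (see \cite{flp}), define
\[\phi(y)=\max\Bigl\{1,\ \sup_j(1+1/j)|b_j(y)|\Bigr\}.\]
This function is convex. After multiplying the \(1\)-unconditional norm \(\|\cdot\|\) by a constant, we may assume that \(\phi\) is \(1\)-Lipschitz. Also, \(\phi\ge c\|\cdot\|\) for some \(c>0\).

\begin{Def}
Let \(\lambda>0\). We say that \(\phi\) is \(\lambda\)-flat at \(w\in Y\) if for each \(\tau>0\) there are a compact family \(\F\) and \(\eta>0\) such that \(\phi(w+\E y)\le\phi(w)+\tau\) for all random vectors \(y\) with \(\|y\|\le\lambda\) and \(h_\F(y)\le\eta\).
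\end{Def}

We shall show that \(\phi\) is locally flat on a small scale, and that flatness passes from small scales to large ones.

\begin{Lem}\label{local}
For each \(w_0\in Y\) there is \(r>0\) such that \(\phi\) is \(r\)-flat at every point of \(w_0+rB_Y\).
\end{Lem}
\begin{proof}
Near \(0\) the function \(\phi\) is constant, so assume \(w_0\ne0\). Choose \(i\) with \(|b_i(w_0)|=|w_0|\). On some ball \(w_0+2rB_Y\) we have \((1+1/i)|b_i|>(1+1/(2i))|\cdot|\). On that ball, only the indices \(j\le2i\) matter in the definition of \(\phi\). Thus, if \(\|w-w_0\|\le r\) and \(\|y\|\le r\), then
\[\phi(w+\E y)\le\phi(w)+2\max_{j\le2i}|b_j(\E y)|.\]
If \(\F\) is the family of all subsets of \([1,m]\), then
\[|b_j(\E y)|\le r\|b_j\|h_\F(y)+r\|b_j|(m,\infty)\|.\]
The last term tends to zero as \(m\to\infty\), and the lemma follows.
\end{proof}

The next lemma is purely combinatorial.

\begin{Lem}\label{decomp}
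Given compact families \(\F_n\) and numbers \(\eta_n>0\), \(n\ge0\), there is a compact family \(\F\) with the following property. If \(y\) is a random vector supported in \([1,N]\) and \(h_\F(y)\le\eta\), then \(y=y'+\sum_{n=0}^{N-1}y_n\), where:
\begin{enumerate}
\item at each sample point the summands are restrictions of \(y\) to disjoint sets, and \(\supp y_n\subset(n,N]\);
\item \(\PP(y'\ne0)\le\eta\), and \(h_{\F_n}(y_n)\le\eta_n\) for all \(n<N\);
\item \(\sum_{k\le n}\PP(\supp y_k\not\subset[1,n])\le2\eta\) for all \(n<N\).
\end{enumerate}
\end{Lem}
\begin{proof}
Let \(\F\) consist of the singletons and, for each \(n\ge0\), the subsets of \((n,\infty)\) which are unions of at most \(1/\eta_n\) members of \(\F_n\).

We define random sets \(R_n\subset O_n\subset\supp y\cap(n,N]\) by backward induction, starting from \(R_N=\emptyset\). Given \(R_{n+1}\), put
\[O_n=R_{n+1}\cup(\supp y\cap\{n+1\}).\]
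Select \(A_1,A_2,\ldots\in\F_n\), for as long as possible, so that each event \(\{A_l\cap O_n\ne\emptyset\}\) adds more than \(\eta_n\) to the probability of the union of the preceding ones. At most \(1/\eta_n\) sets are selected. Let \(H_n\) be the union of these events. On \(H_n\), the fixed set \((n,\infty)\cap\bigcup_lA_l\in\F\) meets \(\supp y\). Hence \(\PP(H_n)\le\eta\).

On \(H_n\), put \(y_n=0\) and \(R_n=O_n\). Off \(H_n\), put \(y_n=P_{O_n}y\) and \(R_n=\emptyset\). At the end, put \(y'=P_{R_0}y\).

Assertion (1) is clear. Assertion (2) follows from \(\PP(H_0)\le\eta\) and the maximality of each selection. For (3), note that
\[\PP(O_n\ne\emptyset)\le\PP(R_{n+1}\ne\emptyset)+\PP(n+1\in\supp y)\le2\eta.\]
For \(k\le n\) we have \(O_k\cap(n,N]\subset O_n\), so all the events in (3) are contained in \(\{O_n\ne\emptyset\}\). They are also pairwise disjoint. Indeed, if \(y_k\ne0\) then \(R_k=\emptyset\), and so \(\supp y_l\subset[1,k]\) for all \(l<k\).
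\end{proof}

\begin{Prop}\label{scale}
If \(\phi\) is \((\lambda/2)\)-flat at every point of \(w+2\lambda B_Y\), then \(\phi\) is \(\lambda\)-flat at \(w\).
\end{Prop}
\begin{proof}
Fix \(\tau>0\). Choose \(0<\eta\le1/12\) with \(\lambda\eta\le\tau\), and positive integers \(M_n\) with \(\sum_{n\ge0}1/M_n\le\eta\). The set \(K_n=w+2\lambda B_{P_nY}\) is compact and \(\phi\) is Lipschitz. Applying the hypothesis at the points of a finite net of \(K_n\), we find a compact family \(\F_n\) and \(\theta_n>0\) such that
\begin{equation}\label{unif}
\phi(v+\E u)\le\phi(v)+\tau2^{-n}
\end{equation}
for all \(v\in K_n\) and all random vectors \(u\) with \(\|u\|\le\lambda/2\) and \(h_{\F_n}(u)\le\theta_n\).

Let \(\F\) be given by Lemma \ref{decomp} with \(\eta_n=\theta_n/M_n\). Let \(y\) be a random vector with \(\|y\|\le\lambda\) and \(h_\F(y)\le\eta\), and decompose it as in that lemma. We shall prove that \(\phi(w+\E y)\le\phi(w)+3\tau\).

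For each \(k<N\), split the probability space into events \(\Omega_{k,l}\), \(1\le l\le M_k\), of probability \(1/M_k\). Do this so that the values of \(\max\supp y_k\) on \(\Omega_{k,l}\) do not exceed its values on \(\Omega_{k,l+1}\), with the convention \(\max\emptyset=0\). Discard the pairs \((k,l)\) for which \(y_k\) vanishes on \(\Omega_{k,l}\). For the remaining pairs, put
\[u_{k,l}=\tfrac12\,\E(y_k\mid\Omega_{k,l}),\qquad p_k=2/M_k.\]
Then \(\E y_k=\sum_lp_ku_{k,l}\). Conditioning on \(\Omega_{k,l}\) multiplies \(h_{\F_k}\) by at most \(M_k\), so \eqref{unif} gives
\begin{equation}\label{free}
\phi(v+u_{k,l})\le\phi(v)+\tau2^{-k},\quad\forall\,v\in K_k.
\end{equation}

For \(n<N\), let \(\Pi_n\) be the set of pairs \((k,l)\) with \(k\le n\) such that \(\supp y_k\not\subset[1,n]\) at some point of \(\Omega_{k,l}\). Each pair \((k,l)\) belongs to \(\Pi_k\). Once it has left the sets \(\Pi_n\), it does not return, and \(u_{k,l}\in P_nY\) from then on. For fixed \(k\), all but at most one of the events \(\Omega_{k,l}\) with \((k,l)\in\Pi_n\) are contained in \(\{\supp y_k\not\subset[1,n]\}\). By Lemma \ref{decomp}(3),
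\[q_n:=1-\sum_{(k,l)\in\Pi_n}p_k\ge1-2\Bigl(2\eta+\sum_k\frac1{M_k}\Bigr)\ge\frac12.\]

Define vectors \(v_n\), \(n<N\), as follows. Put \(v_0=w\). For \(n\ge1\), let \(v_n\) be the weighted mean of \(v_{n-1}\), taken with weight \(q_{n-1}\), and of the vectors \(v_k+u_{k,l}\) with \((k,l)\in\Pi_{n-1}\setminus\Pi_n\), taken with weights \(p_k\). The total weight in this mean is \(q_n+\sum_{l:\,(n,l)\in\Pi_n}p_n\). By induction on \(n\), it follows that
\begin{equation}\label{convex}
w+\sum_{k\le n}\sum_lp_ku_{k,l}=q_nv_n+\sum_{(k,l)\in\Pi_n}p_k(v_k+u_{k,l}).
\end{equation}

We claim that \(v_n\in K_n\). The recursion expresses \(v_n-w\) as a combination, with non-negative coefficients, of the vectors \(u_{k,l}\) with \(k<n\) and \((k,l)\notin\Pi_n\). In particular, \(v_n-w\in P_nY\). The derivation of \eqref{convex} remains valid when \(w\) and the \(u_{k,l}\) are treated as independent symbols. Comparing coefficients, we see that the coefficient of \(u_{k,l}\) in \(v_n\) is at most \(p_k/q_n\le2p_k\). Since \(p_ku_{k,l}=\E(y_k\mathbf 1_{\Omega_{k,l}})\), we get
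\[v_n-w=\E\sum_kc_ky_k\]
for some random scalars \(c_k\in[0,2]\). Lemma \ref{decomp}(1) and unconditionality give \(\|v_n-w\|\le2\lambda\), which proves the claim.

We may therefore use \eqref{free} with \(v=v_k\). By convexity and induction,
\[\phi(v_n)\le\phi(w)+\tau\sum_{k<n}2^{-k},\qquad\phi(v_n+u_{n,l})\le\phi(w)+\tau\sum_{k\le n}2^{-k}.\]
The right side of \eqref{convex} is a convex combination of such vectors. Taking \(n=N-1\), we obtain \(\phi(w+\sum_k\E y_k)\le\phi(w)+2\tau\). Finally, \(\|\E y'\|\le\lambda\eta\le\tau\), so \(\phi(w+\E y)\le\phi(w)+3\tau\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Suppose that \(\phi\) is not \(\lambda\)-flat at \(w_0=0\), for some \(\lambda>0\). Repeated use of Proposition \ref{scale} gives points \(w_j\) such that \(\phi\) is not \(2^{-j}\lambda\)-flat at \(w_j\) and \(\|w_{j+1}-w_j\|\le2^{1-j}\lambda\). The sequence \((w_j)\) converges, and Lemma \ref{local} applied at its limit gives a contradiction.

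So \(\phi\) is \(\lambda\)-flat at \(0\) for every \(\lambda\). Taking \(\tau=1\), we find \(\F\) and \(\eta\) such that \(c\lambda\|\E z\|\le\phi(\lambda\E z)\le2\) whenever \(\|z\|\le1\) and \(h_\F(z)\le\eta\). As \(\lambda\) is arbitrary, the FDD is diluting.
\end{proof}

\section{Dilution passes to quotients of subspaces}\label{S4}
Two more facts are needed for Theorem \ref{main}.

\begin{Prop}\label{perm}
Let \(Y\) have a diluting unconditional FDD, and let \(X\) be a quotient of a subspace \(Y_0\) of \(Y\). Then every unconditional FDD of \(X\) is diluting.
\end{Prop}
\begin{proof}
By Lemma \ref{shr}, \(Y^*\) is separable, and hence so is \(X^*\). Both FDDs are therefore shrinking. Their termwise sum is a shrinking \(1\)-unconditional FDD of \(Y\oplus_\infty X\). Choose a bounded operator \(Q\colon Y_0\to X\) with \(B_X\subset Q(B_{Y_0})\). Fix \(\gamma>0\) and apply Lemma \ref{block} to the graph \(V\) of \(Q\).

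Let \(x\in B_X\) be finitely supported. Choose \(y\) with \((y,x)\in B_V\), and write \((y,x)=\sum_k(y_k,x_k)\) as in Lemma \ref{block}(a). By the proof of that lemma, \(\supp x_k\subset\supp x\cap L_k\). Let \(\hat x\) be the sum of those \(y_k\) for which \(L_k\) meets \(\supp x\). Then \(\hat x\in B_Y\), \(\dist((\hat x,x),V)<\gamma\), and \(\hat x\) is supported in the union of these intervals \(L_k\).

Take \(\F\) and \(\eta\) from Definition \ref{D1} for the space \(Y\) and \(\epsilon=\gamma\). Put \(\Phi(i)=\bigcup\{L_k:i\in L_k\}\). If \(x\) is a random vector in \(B_X\) with \(h_{\Phi(\F)}(x)\le\eta\), then \(h_\F(\hat x)\le\eta\), and so \(\|\E\hat x\|\le\gamma\). Since \((\E\hat x,\E x)\) is within \(\gamma\) of \(V\), we conclude that \(\|\E x\|\le(2\|Q\|+1)\gamma\).
\end{proof}

The second fact is in the spirit of the embedding theorems of W. B. Johnson and B. Zheng \cite{jzh}.

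\begin{Prop}\label{embed}
If \(\G\) is compact, then every quotient of \(X_\G\) embeds into a space with a diluting unconditional FDD.
\end{Prop}
\begin{proof}
Let \(Y=X_\G\) and \(X=Y/V\), so that \(X^*=V^\perp\). Apply Lemma \ref{block} with \(\gamma=1/8\). Choose a finite \(\gamma2^{-k}\)-net \(\Delta_k\) in
\[\{g\in B_{Y^*}:\ g=g|L_k,\ \dist(g,V^\perp)<\gamma2^{-k}\}.\]
For \(g\in\Delta_k\), choose \(\tilde g\in V^\perp\) with \(\|g-\tilde g\|<\gamma2^{-k}\).

Let \(U\) be the space with FDD \(U_k=P_{L_k}Y\oplus\ell_\infty(\Delta_k)\) and norm
\[\|(y_k,r_k)_k\|=\max\Bigl\{\Bigl\|\sum_{k\text{ odd}}y_k\Bigr\|,\ \Bigl\|\sum_{k\text{ even}}y_k\Bigr\|,\ \sup_k\|r_k\|_\infty\Bigr\}.\]
The intervals \(L_k\) with \(k\) of a given parity partition \(\N\). So \(U\) is isometric to \(Y\oplus_\infty Y\oplus_\infty c_0\), which is again a combinatorial space given by a compact family. Define \(T_k\colon U_k\to\ell_\infty(\Delta_k)\) by
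\[T_k(y_k,r_k)(g)=g(y_k)+(2/3)^kr_k(g).\]
Let \(H=\{(u_k)\in U:T_ku_k=0\text{ for all }k\}\) and \(W=U/H\). The subspace \(H\) is invariant under multipliers, so the spaces \(U_k/\ker T_k\) form an unconditional FDD of \(W\). This FDD is diluting by Theorem \ref{poly} and Proposition \ref{perm}.

For \(x=y+V\in X\), let \(Jx\in W\) be the class of \((P_{L_k}y,r_k)_k\), where \(r_k(g)=(3/2)^k(\tilde g-g)(y)\). Note that \(\|r_k\|_\infty\le(3/4)^k\|y\|\), and that \(T_k(P_{L_k}y,r_k)(g)=\tilde g(x)\) depends only on \(x\). Hence \(J\) is a well-defined operator of norm at most one.

Given \(x\), choose \(f\in B_{V^\perp}\) with \(f(x)=\|x\|\). Take intervals \(I_k\) as in Lemma \ref{block}(b), and \(g_k\in\Delta_k\) with \(\|g_k-f|I_k\|\le\gamma2^{-k}\). The functional \(\psi(u)=\sum_k(T_ku_k)(g_k)\) vanishes on \(H\). Treating odd and even \(k\) separately, we get \(\|\psi\|\le2+\gamma+\sum_k(2/3)^k\le5\). Therefore
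\[5\|Jx\|\ge\sum_k\tilde g_k(x)\ge(1-2\gamma)\|x\|,\]
and \(J\) is an isomorphic embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Theorems \ref{poly} and \ref{quot} show that (2) implies (4). Proposition \ref{sym} shows that (4) implies (5), and (5) implies (1) by Fonf's theorem. Conditions (3) and (4) are equivalent by Theorem \ref{quot} and Proposition \ref{embed}.

Suppose now that \(X\) has an unconditional FDD. If it is diluting, then (3) holds. If (2) holds, then it is diluting by Theorem \ref{poly} and Proposition \ref{perm}.
\end{proof}

\section{The basis of Tsirelson's space is not diluting}\label{S5}
The unit vectors \((e_i)\) form a \(1\)-unconditional basis of the reflexive space \(T\), whose norm satisfies
\[\|x\|=\max\Bigl\{\|x\|_\infty,\ \frac12\sup\sum_{j=1}^s\|P_{I_j}x\|\Bigr\}.\]
The supremum is taken over all \emph{admissible} sequences of intervals \(I_1<\dots<I_s\), that is, those with \(s\le\min I_1\). For \(d\in\N\), let \(\|x\|_d\) be the supremum of \(\sum_j\|P_{I_j}x\|\) over all sequences of at most \(d\) successive intervals. The upper bound in the next proof is the standard estimate for rapidly increasing sequences of averages.

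\begin{Lem}\label{tree}
Let \(L\subset\N\) be infinite. For every compact family \(\F\) and all \(\eta>0\), \(M>1\) and \(d\in\N\), there is a random vector \(x\) in \(T\), supported in \(L\cap(d,\infty)\), such that
\[\|x\|_d\le M\text{ everywhere},\qquad\|\E x\|\ge1,\qquad h_\F(x)\le\eta.\]
\end{Lem}
\begin{proof}
Ordered by end-extension, \(\F\) is a well-founded tree, and we use induction on its rank. If \(\F=\{\emptyset\}\), take \(x=e_i\) with \(i\in L\) and \(i>d\). Otherwise, each of the compact families
\[\F[m]=\{\emptyset\}\cup\{A\subset(m,\infty):\ \{j\}\cup A\in\F\text{ for some }j\le m\}\]
has smaller rank than \(\F\), being a finite union of families of smaller rank.

Choose \(M'\in(1,M)\), then \(k\) with \(M'(k+2d)/k\le M\), and then \(n\ge k\) with \(k/n\le\eta/2\). Put \(m_0=\max\{d,n\}\). The inductive hypothesis gives, one after another, random vectors \(x_1,\dots,x_n\) and intervals \(J_i=(m_{i-1},m_i]\) such that \(x_i\) is supported in \(L\cap J_i\) and
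\[\|x_i\|_{m_{i-1}}\le M',\qquad\|\E x_i\|\ge1,\qquad h_{\F[m_{i-1}]}(x_i)\le\eta/(2n).\]
Let \(B\) be a uniformly distributed \(k\)-element subset of \([1,n]\), independent of the \(x_i\), and put
\[x=\frac2k\sum_{i\in B}x_i.\]
Then \(\E x=(2/n)\sum_{i\le n}\E x_i\). Since \((J_i)_{i\le n}\) is admissible, \(\|\E x\|\ge1\).

Suppose that \(A\in\F\) meets some \(J_i\), and let \(i_0\) be the first such index. For \(i>i_0\) we have \(A\cap J_i\in\F[m_{i-1}]\). Hence
\[\PP(A\cap\supp x\ne\emptyset)\le\PP(i_0\in B)+n\cdot\frac{\eta}{2n}\le\eta.\]

It remains to estimate \(\|x\|_d\) at a fixed sample point. We first show that
\begin{equation}\label{ris}
\Bigl\|\sum_{i\in D}x_i\Bigr\|\le\frac{M'(|D|+1)}2,\quad\forall\,D\subset[1,n].
\end{equation}
The supremum norm of the sum clearly satisfies this bound. Let \((I_j)_{j\le s}\) be admissible, and let \(i_1\) be the first \(i\in D\) with \(m_i\ge\min I_1\); if there is none, these intervals contribute nothing. For \(i>i_1\) we have \(s\le m_{i-1}\). Thus
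\[\frac12\sum_j\Bigl\|P_{I_j}\sum_{i\in D}x_i\Bigr\|\le\|x_{i_1}\|+\frac12\sum_{i\in D,\,i>i_1}\|x_i\|_{m_{i-1}}\le\frac{M'(|D|+1)}2,\]
which proves \eqref{ris}.

Now take at most \(d\) successive intervals \(I_j\), and let \(b_j\) be the number of \(i\in B\) for which \(J_i\) meets \(I_j\). Then \(\sum_jb_j\le k+d\). By \eqref{ris},
\[\sum_j\|P_{I_j}x\|\le\frac{M'}k\sum_j(b_j+1)\le\frac{M'(k+2d)}k\le M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsi}]
Lemma \ref{tree} with \(M=2\) shows that no subsequence of \((e_i)\) is diluting. By \cite{cjt}, every normalized block basis of \((e_i)\) is equivalent to a subsequence of \((e_i)\). So every infinite-dimensional subspace of \(T\) has a further subspace with an unconditional basis which is not diluting. Condition (2) of Theorem \ref{main} passes to subspaces, and the result follows from the last assertion of that theorem.
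\end{proof}

\end{document}
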